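\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathds{N}}
\newcommand{\D}{\mathds{D}}
\newcommand{\Nd}{\mathds{N}_{\D}}
\newcommand{\Pp}{\mathds{P}_+}
\newcommand{\Be}{\mathds{B}}
\newcommand{\J}{\mathcal{J}_{\Psi}}
\newcommand{\I}{\mathcal{I}_{\Psi}}
\newcommand{\F}{\mathcal{F}}

\title[An elementary approach to the van Dantzig problem]{An elementary approach to a class of solutions to the van Dantzig problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
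Konstantopoulos, Patie and Sarkar attached a solution to the van Dantzig problem to each Laplace exponent $\Psi$ of a possibly killed spectrally negative L\'evy process with $\Psi(\frac12)\geq0$. We give a short and self-contained proof of their theorem, including its statements on infinite divisibility. We first obtain one characteristic function of the pair from Euler's limit formula, after observing that $\Psi(u)/(u(2u-1))$ is a Laplace transform. We then obtain the other one by induction on the degree of the associated Jensen polynomials. Neither the Wiener-Hopf factorization nor the theory of Markov processes is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pp$ be the set of characteristic functions of real random variables. The problem of van Dantzig, studied by Lukacs \cite{Lukacs}, asks for the analytic characteristic functions in the set
\[
\D=\{\F\in\Pp;\ V\F\in\Pp\},\qquad\text{where } V\F(t)=\frac{1}{\F(it)},\ t\in\R.
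\]
We write $\D_2$ for the set of pairs $[\F,V\F]$ with $\F\in\D$, and $\D_S$ for the set of $\F\in\D$ with $V\F=\F$. The classical members of $\D$ are $\cos t$, $\sin t/t$, $e^{-t^2/2}$ and the normalized Bessel functions, see \cite{Lukacs,Jurek}. None of these has a non-real zero, and so their reciprocals can be handled by the Hadamard factorization.

Konstantopoulos, Patie and Sarkar \cite{KPS} found a large class of solutions which may have non-real zeros. They showed that
\[
\J(t)=1+\sum_{n=1}^{\infty}\frac{(-1)^n t^{2n}}{\Psi(1)\cdots\Psi(n)}
\]
is in $\D$ whenever $\Psi$ is the Laplace exponent of a possibly killed spectrally negative L\'evy process with $\Psi(\frac12)\geq 0$. Their proof that $\J\in\Pp$ combines the Wiener-Hopf factorization of $\Psi$, the moments of the exponential functional of a subordinator \cite{CPY}, and the Bessel case. For $V\J$, they use a first passage time of Lamperti's self-similar Markov process \cite{Lamperti}, or of its recurrent extension \cite{Rivero}, and an intertwining with a squared Bessel semigroup \cite{PS,PSZ}. The self-decomposability of this passage time is taken from Patie \cite{Patie}, where its Laplace transform was first computed.

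In this paper we derive the whole theorem from two identities, \eqref{eq:laplace} and \eqref{eq:rec} below, each of which is read off the L\'evy-Khintchine formula. Apart from them, we only use textbook properties of characteristic functions and of Bernstein functions.

The first identity shows that $\alpha_k=\Psi(k)/(2k(2k-1))$, $k\geq1$, is a Hausdorff moment sequence. The even moments prescribed by $\J$ are $1/(\alpha_1\cdots\alpha_n)$, and a theorem of Berg and Dur\'an \cite{BD} asserts that such a sequence is a Stieltjes moment sequence. We prove the case that we need in a few lines, by imitating Euler's limit formula for the gamma function. This device is not new: it underlies Webster's generalized gamma functions \cite{Webster}, and the infinite products of independent variables of Alili, Jedidi and Rivero \cite{AJR}.

The second identity is a recurrence with non-negative coefficients for the Jensen polynomials \cite{Jensen} of $u\mapsto\J(i\sqrt u)$. When $\Psi\geq0$ on $[0,\infty)$, these polynomials appear in the work of Patie and Savov \cite{PS}, and the recurrence is the eigenvalue equation for the generator of the skip-free chains of Miclo, Patie and Sarkar \cite{MPS}. Our induction is an analytic version of the familiar first-step analysis of passage times of such chains. The point is that the recurrence alone gives the result. No process has to be constructed, and exponents that take negative values need no separate treatment.

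Section \ref{sec:class} contains the statement of the theorem, the two propositions behind it, and an example. All proofs are in Section \ref{sec:proofs}.

\section{The class $\D_P$}\label{sec:class}

We follow the notation of \cite{KPS}. Let $\N$ be the set of functions
\begin{equation}\label{eq:LK}
\Psi(u)=-\kappa+au+\frac{\sigma^2}{2}u^2+\int_0^\infty\left(e^{-ur}-1+ur\mathbb{I}_{\{r<1\}}\right)\mu(dr),\quad u\geq0,
\end{equation}
which tend to $+\infty$ at infinity. Here $\kappa,\sigma\geq0$, $a\in\R$, and $\mu$ is a non-negative measure on $(0,\infty)$ with $\int_0^\infty\min(1,r^2)\mu(dr)<\infty$. Such a function is continuous and convex, and $\Psi(0)=-\kappa\leq0$. It therefore has a largest zero $\theta\geq0$, it is positive on $(\theta,\infty)$, and
\begin{equation}\label{eq:convex}
u\mapsto\frac{\Psi(u)}{u}\ \text{ is non-decreasing on }(0,\infty).
\end{equation}
We put $W_\Psi(n+1)=\Psi(1)\cdots\Psi(n)$, with $W_\Psi(1)=1$. If $\theta<1$, then \eqref{eq:convex} gives $W_\Psi(n+1)\geq n!\,\Psi(1)^n>0$. Hence
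\[
F_\Psi(z)=\sum_{n=0}^\infty\frac{z^n}{W_\Psi(n+1)},\qquad \J(t)=F_\Psi(-t^2),\qquad \I(t)=\J(it)=F_\Psi(t^2)
\]
are entire functions. The sets of interest are
\[
\Nd=\left\{\Psi\in\N;\ \theta\leq\tfrac12\right\}\qquad\text{and}\qquad \D_P=\{\J;\ \Psi\in\Nd\}.
\]

Next, $\N(\R)$ denotes the set of continuous negative-definite functions. By Schoenberg's theorem \cite[Ch.~4]{SSV}, a continuous function $\psi$ with $\psi(0)=0$ is in $\N(\R)$ if and only if $e^{-s\psi}\in\Pp$ for all $s>0$. Finally, $\Be_J$ denotes the set of functions
\begin{equation}\label{eq:BJ}
\phi(u)=c+bu+\int_0^\infty(1-e^{-ur})m(r)\,dr,\quad u\geq 0,
\end{equation}
where $b,c\geq0$ and $m$ is non-negative and non-increasing, with $\int_0^\infty\min(1,r)m(r)dr<\infty$. The main theorem of \cite[Section 4]{KPS} reads as follows.

\begin{theorem}\label{thm:main}
Let $\Psi\in\Nd$.
\begin{enumerate}
\item\label{it:pair} We have $[\J,1/\I]\in\D_2$. In particular, $\D_P\subseteq\D$.
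\item\label{it:id} The function $t\mapsto\log\I(t)$ is in $\N(\R)$. It equals $\phi_\Psi(t^2)$, where $\phi_\Psi\in\Be_J$ is of the form \eqref{eq:BJ} with $r\mapsto rm(r)$ non-increasing.
\item\label{it:nid} The function $\J$ is not infinitely divisible, that is, $-\log\J\notin\N(\R)$, unless $\Psi(u)=au$ for some $a>0$.
\item\label{it:self} The function $\F_\Psi=\J/\I$ is in $\D_S$, that is, $\F_\Psi\in\Pp$ and $\F_\Psi(t)\F_\Psi(it)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exception in item \eqref{it:nid} is not stated in \cite{KPS}, but it is necessary: $\Psi(u)=au$ belongs to $\Nd$ and gives $\J(t)=e^{-t^2/a}$. The identity in item \eqref{it:self} is one between meromorphic functions, so at the real zeros of $\J$ it is understood by continuity.
\end{remark}

The two members of the pair are treated separately. For the first one, we have the following.

\begin{proposition}\label{prop:J}
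If $\Psi\in\Nd$, then $\J\in\Pp$.
\end{proposition}

For the second one, we introduce the Jensen polynomials of $F_\Psi$,
\begin{equation}\label{eq:defP}
P_N(u)=\sum_{n=0}^N\binom Nn c_nu^n,\qquad c_n=\frac{n!}{W_\Psi(n+1)},\qquad N\geq0.
\end{equation}
Recall that a smooth function $f$ on $(0,\infty)$ is completely monotone if $(-1)^nf^{(n)}\geq0$ for all $n\geq0$. It is a Bernstein function if $f\geq0$ and $f'$ is completely monotone.

\begin{proposition}\label{prop:I}
Let $\Psi\in\N$ with $\theta<1$. Then $P_j/P_N$ is completely monotone for all $0\leq j\leq N$, and $u\mapsto uF_\Psi'(u)/F_\Psi(u)$ is a Bernstein function.
\end{proposition}

\subsection{An example in the class $\D_P$}
Let $\Psi(u)=u(u+\nu)$ with $\nu\geq-\frac12$. Then $\J(t)=\Gamma(\nu+1)t^{-\nu}J_\nu(2t)$, where $J_\nu$ is the Bessel function of order $\nu$, and $P_N(-u)$ is the Laguerre polynomial of degree $N$ and parameter $\nu$, normalized to be $1$ at the origin. The two identities on which our proof rests become
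\[
\frac{\Psi(u)}{u(2u-1)}=\frac12+\frac{2\nu+1}{4}\int_0^\infty e^{-uy}e^{y/2}dy,\quad u>\tfrac12,
\]
and the classical three-term recurrence, written in the form
\[
(N+\nu)(P_N-P_{N-1})=uP_{N-1}+(N-1)(P_{N-1}-P_{N-2}),\quad N\geq2.
\]

\section{Proofs}\label{sec:proofs}

\subsection{A Laplace transform and Euler's limit formula}

\begin{lemma}\label{lem:laplace}
Let $\Psi\in\N$. For all $u>\frac12$,
\begin{equation}\label{eq:laplace}
\frac{\Psi(u)}{u(2u-1)}=\frac{\sigma^2}{4}+\int_0^\infty e^{-uy}h(y)\,dy,
\end{equation}
where $h(y)=\kappa+\Psi(\frac12)e^{y/2}+\int_{(y,\infty)}\left(1-e^{(y-r)/2}\right)\mu(dr)$.
\end{lemma}

\begin{proof}
We subtract from $\Psi$ the affine function which agrees with it at $0$ and $\frac12$. By \eqref{eq:LK},
\[
\Psi(u)-2u\Psi(\tfrac12)-(2u-1)\kappa=\frac{\sigma^2}{4}u(2u-1)+\int_0^\infty\left(e^{-ur}-1+2u(1-e^{-r/2})\right)\mu(dr).
\]
A direct integration shows that the integrand equals $u(2u-1)\int_0^re^{-uy}\left(1-e^{(y-r)/2}\right)dy$. Now divide by $u(2u-1)$, write $\frac1u$ and $\frac{2}{2u-1}$ as the Laplace transforms of $1$ and $e^{y/2}$, and apply Tonelli's theorem.
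\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
Since $\Psi(\frac12)\geq0$, the measure $\rho(dy)=\frac{\sigma^2}{8}\delta_0(dy)+\frac12h(y)dy$ on $[0,\infty)$ is non-negative. By Lemma \ref{lem:laplace},
\[
\alpha_k:=\frac{\Psi(k)}{2k(2k-1)}=\int_{[0,\infty)}e^{-ky}\rho(dy),\quad k\geq1.
\]
Let $Y_1,Y_2,\ldots$ be independent, $Y_k$ having the law $\alpha_k^{-1}e^{-ky}\rho(dy)$, so that $\E[e^{-nY_k}]=\alpha_{k+n}/\alpha_k$. The bounded positive variable $M_K=\alpha_{K+1}^{-1}e^{-(Y_1+\cdots+Y_K)}$ has the moments
\[
\E[M_K^n]=\frac{1}{\alpha_{K+1}^n}\prod_{k=1}^K\frac{\alpha_{k+n}}{\alpha_k}=\frac{q_{K,n}}{\alpha_1\cdots\alpha_n}=\frac{(2n)!\,q_{K,n}}{W_\Psi(n+1)},\qquad q_{K,n}=\prod_{j=1}^n\frac{\alpha_{K+j}}{\alpha_{K+1}}.
\]
The sequence $\alpha_k$ is non-increasing by its integral form, while $(2k-1)\alpha_k$ is non-decreasing by \eqref{eq:convex}. Thus
\[
\frac{2K+1}{2K+2j-1}\leq\frac{\alpha_{K+j}}{\alpha_{K+1}}\leq1,\quad j\geq1,
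\]
so $0<q_{K,n}\leq1$, and $q_{K,n}\to1$ as $K\to\infty$ for each $n$. By dominated convergence, for all $t\in\R$,
\[
\E\left[\cos\left(t\sqrt{M_K}\right)\right]=\sum_{n=0}^\infty\frac{(-1)^nq_{K,n}}{W_\Psi(n+1)}t^{2n}\longrightarrow\J(t)\quad\text{as }K\to\infty.
\]
The left-hand side is the characteristic function of $\varepsilon\sqrt{M_K}$, where $\varepsilon$ is an independent uniform random sign. Since $\J$ is continuous, L\'evy's continuity theorem gives $\J\in\Pp$.
\end{proof}

\subsection{A recurrence for the Jensen polynomials}

\begin{lemma}\label{lem:rec}
Let $\Psi\in\N$ with $\theta<1$, and let $N\geq1$. There are constants $w_{N,j}\geq0$, $0\leq j\leq N-2$, such that
\begin{equation}\label{eq:rec}
\Psi(N)(P_N-P_{N-1})=NuP_{N-1}+\kappa(P_{N-1}-P_0)+\sum_{j=0}^{N-2}w_{N,j}(P_{N-1}-P_j).
\end{equation}
\end{lemma}

\begin{proof}
Write $Sf(u)=f(u+1)$ and $\nabla f=f-Sf$, and set
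\[
w_{N,j}=\binom Nj\nabla^{N-j}\Psi(j),\quad 0\leq j\leq N.
\]
Then $w_{N,N}=\Psi(N)$. Moreover $w_{N,j}\geq0$ for $j\leq N-2$, because \eqref{eq:LK} gives, for $p\geq2$,
\begin{equation}\label{eq:diff}
\nabla^p\Psi(j)=\sigma^2\mathbb{I}_{\{p=2\}}+\int_0^\infty e^{-jr}(1-e^{-r})^p\mu(dr).
\end{equation}
For $0\leq n\leq N$, we expand $\Psi(n)=(S+\nabla)^{N-n}\Psi(n)$ by the binomial theorem and use $\binom Nn\binom{N-n}{j-n}=\binom Nj\binom jn$. This yields
\[
\binom Nn\Psi(n)=\sum_{j=n}^N\binom jn w_{N,j}.
\]
Multiply by $c_nu^n$ and sum over $n$. Since $\Psi(0)=-\kappa$, and $\binom Nn\Psi(n)c_n=N\binom{N-1}{n-1}c_{n-1}$ for $n\geq1$, we obtain
\[
NuP_{N-1}-\kappa=\sum_{j=0}^Nw_{N,j}P_j.
\]
At $u=0$ this says that $\sum_{j=0}^N w_{N,j}=-\kappa$. Hence
\[
NuP_{N-1}+\kappa(P_{N-1}-1)=\sum_{j=0}^Nw_{N,j}(P_j-P_{N-1}),
\]
which is \eqref{eq:rec}, as $P_0=1$ and the term $j=N-1$ vanishes.
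\end{proof}

From now on we use the following standard facts, see \cite[Ch.~1 and 3]{SSV}.
\begin{itemize}
\item[(a)] Products of completely monotone functions are completely monotone. If $f$ is a positive Bernstein function, then $1/f$ and $e^{-f}$ are completely monotone.
\item[(b)] Bernstein functions form a convex cone, closed under pointwise limits. They are the functions $c+bu+\int_0^\infty(1-e^{-ur})\Pi(dr)$, where $b,c\geq0$ and $\Pi$ is a non-negative measure on $(0,\infty)$ which integrates $\min(1,r)$.
\item[(c)] A completely monotone function $f$ with $f(0^+)=1$ is the Laplace transform of a probability measure on $[0,\infty)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:I}]
For $j\leq N$, the definition \eqref{eq:defP} shows that $1\leq P_j\leq P_N$ on $[0,\infty)$. So $1-P_j/P_N$ is a Bernstein function as soon as $P_j/P_N$ is completely monotone.

We prove the first claim by induction on $N$, the case $N=0$ being trivial. Suppose that it holds for $N-1$. Dividing \eqref{eq:rec} by $\Psi(N)P_{N-1}$, we find that
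\[
\frac{P_N}{P_{N-1}}=1+\frac{1}{\Psi(N)}\left(Nu+\kappa\Big(1-\frac{P_0}{P_{N-1}}\Big)+\sum_{j=0}^{N-2}w_{N,j}\Big(1-\frac{P_j}{P_{N-1}}\Big)\right)
\]
is a positive Bernstein function. By (a), $P_{N-1}/P_N$ is completely monotone, and so is $P_j/P_N=(P_j/P_{N-1})(P_{N-1}/P_N)$ for $j\leq N-1$. The case $j=N$ is trivial, and the induction is complete.

Next, comparing coefficients gives $uP_N'=N(P_N-P_{N-1})$. Hence
\[
g_N(u)=\frac{uP_N'(u)}{P_N(u)}=N\left(1-\frac{P_{N-1}(u)}{P_N(u)}\right)
\]
is a Bernstein function. On the other hand,
\[
P_N\left(\frac zN\right)=\sum_{n=0}^N\frac{z^n}{W_\Psi(n+1)}\prod_{l=0}^{n-1}\left(1-\frac lN\right)\longrightarrow F_\Psi(z)\quad\text{as }N\to\infty,
\]
locally uniformly on $\C$, because each product lies in $[0,1]$ and tends to $1$. The derivatives converge as well, so $g_N(u/N)\to uF_\Psi'(u)/F_\Psi(u)$ for all $u>0$. The limit is a Bernstein function by (b).
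\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Let $\Psi\in\Nd$ and put $\phi_\Psi=\log F_\Psi$ on $[0,\infty)$, so that $\log\I(t)=\phi_\Psi(t^2)$. By Proposition \ref{prop:I}, $u\phi_\Psi'(u)$ is a Bernstein function, and it vanishes at $0$. By (b) and Tonelli's theorem, there are $b\geq0$ and a measure $\Pi$ such that, for $u>0$,
\[
\phi_\Psi'(u)=b+\int_0^\infty\frac{1-e^{-ur}}{u}\Pi(dr)=b+\int_0^\infty e^{-ur}\,\Pi((r,\infty))\,dr.
\]
Integrating from $0$, we get \eqref{eq:BJ} with $c=0$ and $m(r)=\Pi((r,\infty))/r$. Both $m(r)$ and $rm(r)$ are non-increasing, and $\int_0^\infty\min(1,r)m(r)dr<\infty$ because $\phi_\Psi(1)<\infty$. Thus $\phi_\Psi\in\Be_J$. By (a) and (c), for each $s>0$ there is a probability measure $\pi_s$ such that
\[
\I(t)^{-s}=e^{-s\phi_\Psi(t^2)}=\int_{[0,\infty)}e^{-rt^2}\pi_s(dr),\quad t\in\R.
\]
This is a mixture of Gaussian characteristic functions, so it is in $\Pp$. This proves item \eqref{it:id}. The case $s=1$ and Proposition \ref{prop:J} give item \eqref{it:pair}.

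It follows that $\F_\Psi=\J\cdot(1/\I)$ is a product of two elements of $\Pp$, and so it is in $\Pp$. Since $\J(it)=\I(t)$ and $\I(it)=\J(t)$, we have $\F_\Psi(it)=1/\F_\Psi(t)$, which proves item \eqref{it:self}.

Finally, suppose that $\J$ is infinitely divisible. Then, for each $s>0$, some characteristic function agrees near $0$ with
\[
\J(t)^s=1-\frac{s}{\Psi(1)}t^2+s\left(\frac{1}{\Psi(1)\Psi(2)}+\frac{s-1}{2\Psi(1)^2}\right)t^4+O(t^6).
\]
As this function is smooth near $0$, its fourth derivative at $0$ is a fourth moment, and is therefore non-negative. Dividing by $s$ and letting $s\downarrow0$, we get $\Psi(2)\leq2\Psi(1)$. However, \eqref{eq:diff} with $p=2$ and $j=0$ reads
\[
\Psi(2)-2\Psi(1)=\kappa+\sigma^2+\int_0^\infty(1-e^{-r})^2\mu(dr).
\]
Hence $\kappa=\sigma=0$ and $\mu=0$, that is, $\Psi(u)=au$, with $a=\Psi(1)>0$. This proves item \eqref{it:nid}. \qed

\end{document}
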